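\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,a4wide}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\numberwithin{equation}{section}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cyc}{\operatorname{cyc}}

\title{The sharp density bound for triangle-free $4$-critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a triangle-free $4$-critical graph $G$ has at least $\frac{5v(G)+4}{3}$ edges. This improves the bound $\frac{5v(G)+2}{3}$ of Moore and Smith-Roberge and answers their question about the best additive constant: a construction of Davies attains our bound infinitely often. The proof combines the potential method with a theorem of Stiebitz on the vertices of degree $3$ in a $4$-critical graph.
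\end{abstract}
\maketitle

\section{Introduction}

A \textit{$3$-colouring} of a graph assigns one of the colours $1,2,3$ to each vertex so that adjacent vertices get different colours. All colourings in this paper are $3$-colourings. A graph is \textit{$4$-critical} if it has no colouring but each of its proper subgraphs has one. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$.

Many colouring theorems hold because $4$-critical graphs cannot be too sparse. The basic result of this kind is due to Kostochka and Yancey.

\begin{thm}[\cite{KY1}]\label{KY}
If $G$ is $4$-critical, then $e(G)\geq \frac{5v(G)-2}{3}$.
\end{thm}

They deduced from it Gr\"otzsch's Theorem \cite{Gr} on the $3$-colourability of triangle-free planar graphs. Liu and Postle \cite{LP} raised the bound to $\frac{5v(G)+2}{3}$ for graphs of girth at least five. This is enough to recover the theorems of Thomassen \cite{Th} and of Thomas and Walls \cite{TW} on colouring such graphs in the torus and the Klein bottle. Moore and Smith-Roberge then showed that it suffices to forbid triangles.

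\begin{thm}[\cite{MS}]\label{MSintro}
If $G$ is $4$-critical and triangle-free, then $e(G)\geq \frac{5v(G)+2}{3}$.
\end{thm}

To our knowledge this is the best previous bound. Liu and Postle had conjectured that $2$ can be replaced by $5$, but Davies found counterexamples.

\begin{thm}[Davies, see \cite{MS}]\label{Davies}
Infinitely many triangle-free $4$-critical graphs $G$ have $e(G)=\frac{5v(G)+4}{3}$.
\end{thm}

The building block of his examples appears in our proof. Let $J$ consist of a copy of $K_{2,3}$ with parts $\{t,t'\}$ and $\{p,q,r\}$, and a $5$-cycle whose vertices are joined in order to $p,q,p,q,r$. No colouring of $J$ gives $p,q,r$ a single colour, so $t$ and $t'$ always get the same colour. Take two copies of $J$, identify the copies of $t$, and join the copies of $t'$. The result is Davies' smallest example, with $19$ vertices and $33$ edges.

Moore and Smith-Roberge \cite{MS} asked which of $2$, $3$ and $4$ is the best additive constant in Theorem \ref{MSintro}. We show that it is $4$.

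\begin{thm}\label{main}
If $G$ is $4$-critical and triangle-free, then
\[e(G)\geq \frac{5v(G)+4}{3}.\]
\end{thm}

Here is an outline of the proof. If part of a $4$-critical graph is coloured, then the rest contains a minimal obstruction to extending the colouring, which we call a \textit{patch}. We assign each patch a \textit{cost}. A theorem of Stiebitz \cite{St} implies that the cost exceeds the number of edges to the coloured part, unless the patch has a cycle of degree $3$ vertices. Using this and the results of \cite{MS}, we determine the sparse triangle-free patches of cost at most $6$. In a counterexample, we then give two or three nearby vertices the same colour. The classification forces the resulting patch to be almost the whole graph, so it has many edges to the coloured vertices, and Stiebitz's theorem applies again. This shows that the counterexample has girth at least five and that its degree $3$ vertices induce only isolated vertices and edges. A count finishes the proof.

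Several of our tools come from earlier work. The potential method, and the reduction that identifies two neighbours of a degree $3$ vertex, are from \cite{KY1}. Adding an edge between two vertices that are forced to share a colour is used in \cite{KY1,LP,MS}. Potentials that record coloured neighbours by shortening lists are used by Bradshaw, Choi, Kostochka and Xu \cite{BCKX}. The idea of bounding the number of edges of a critical graph through Stiebitz's theorem is due to Krivelevich \cite{Kr}.

Section \ref{triangles} collects facts about $4$-critical graphs with few disjoint triangles. Section \ref{potential} sets up the potential method for patches, and Section \ref{small} classifies the patches of small cost. Section \ref{counterexample} derives the structure of a counterexample, and Section \ref{discharging} shows that none exists.

\section{Triangles in sparse $4$-critical graphs}\label{triangles}

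The \textit{potential} of a graph $G$ is $\rho(G)=5v(G)-3e(G)$. For $R\subseteq V(G)$ we put $\rho(R)=\rho(G[R])$. Note that $\rho(J)=2$. Let $T^3(G)$ be the largest number of vertex-disjoint triangles in $G$. A \textit{diamond} is a copy of $K_4-e$. To \textit{split} a vertex is to replace it by two vertices and distribute its edges between them.

An \textit{Ore composition} of $H_1$ (the \textit{edge side}) and $H_2$ (the \textit{split side}) is formed by deleting an edge $xy$ of $H_1$, splitting a vertex $z$ of $H_2$ into two vertices of positive degree, and identifying these with $x$ and $y$. The \textit{$4$-Ore} graphs are those built from copies of $K_4$ by this operation. The one with seven vertices is the \textit{Moser spindle}. Let $W_5$ be the wheel with five spokes. Let $T_8$ be obtained from $K_{1,1,3}$ and a disjoint triangle by matching the part of size three to the triangle. Let $\mathcal B$ be the smallest class that contains $T_8$ and every Ore composition $W$ of a member of $\mathcal B$ and a $4$-Ore graph for which $T^3(W)=2$.

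\begin{thm}\label{known}
Let $W$ be a $4$-critical graph.
\begin{enumerate}[(i)]
\item \textup{\cite{KY1,KY2}} We have $\rho(W)\leq 2$, with equality only if $W$ is $4$-Ore.
\item \textup{\cite{MS}} We have $\rho(W)\leq T^3(W)-2$, unless $W$ is $4$-Ore, $W\in\mathcal B$, or $W=W_5$.
\item \textup{\cite[Section 2]{LP}} If $W\neq K_4$ is $4$-Ore, then $T^3(W)\geq2$, and every triangle of $W$ is vertex-disjoint from some other triangle.
\item \textup{\cite[Section 2]{MS}} If $W$ is $4$-Ore and $T^3(W)=2$, then $W$ is the Moser spindle or has two vertex-disjoint diamonds.
\end{enumerate}
\end{thm}

We need three consequences.

\begin{lemma}\label{onevertex}
Let $W$ be $4$-critical. If $W-z$ is triangle-free, then $\rho(W)\leq -1$, or $W=W_5$ with hub $z$ and $\rho(W)=0$. If a triangle-free graph $F$ is obtained from $W$ by deleting an edge, then $\rho(F)\leq 2$. If it is obtained by splitting a vertex, then $\rho(F)\leq 4$.
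\end{lemma}
\begin{proof}
The first statement follows from Theorem \ref{known}(ii) and (iii). The others follow from the first, as neither operation destroys all triangles of $W_5$.
\end{proof}

\begin{lemma}\label{diamond}
If $W\neq K_4$ is $4$-critical, $T^3(W)\leq 2$ and $\rho(W)\geq1$, then $W$ contains a diamond and a triangle that are vertex-disjoint.
\end{lemma}
\begin{proof}
By Theorem \ref{known}(ii), $W$ is $4$-Ore or in $\mathcal B$. The $4$-Ore case follows from Theorem \ref{known}(iii) and (iv), and the case of $T_8$ is clear. So let $W$ be an Ore composition of $H\in\mathcal B$ and a $4$-Ore graph $H'$, with $x,y,z$ as above. Since $T^3(W)\geq T^3(H)+T^3(H')-2$, we have $T^3(H')\leq2$, and Theorem \ref{known}(iv) applies to $H'$ unless $H'=K_4$.

If $H'$ is the edge side, take a diamond in $H'-xy$ and a triangle in $H-z$. Suppose $H'$ is the split side. Both $H-x$ and $H-y$ contain a triangle. Hence $T^3(H'-z)\leq1$, so $z$ is not the degree $4$ vertex of a Moser spindle. The split copy of $H'$ therefore has a diamond avoiding one of $x,y$, say $y$. It is disjoint from a triangle of $H-x$.
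\end{proof}

\begin{lemma}\label{twosplits}
If splitting at most two vertices of a $4$-critical graph $W$ gives a graph $F$ of girth at least five, then $\rho(W)\leq0$.
\end{lemma}
\begin{proof}
Suppose not, and note that $T^3(W)\leq2$. If $W=K_4$, then $F$ has six edges and at most six vertices, so it has a cycle. This gives a closed trail of length at least five in $K_4$, which is impossible. Otherwise, by Lemma \ref{diamond}, some diamond contains at most one of the split vertices. Its five edges span at most five vertices of $F$, so they form a $5$-cycle. But a diamond is not Eulerian.
\end{proof}

\section{The Potential Method for patches}\label{potential}

\begin{definition}
A \textit{stub graph} $Q$ is a loopless multigraph with a collection of \textit{stubs}, each attached to one vertex and having a colour in $\{1,2,3\}$. In a colouring of $Q$, no vertex may get the colour of one of its stubs. Subgraphs are formed by deleting vertices, edges and stubs. We call $Q$ \textit{critical} if it has no colouring but all its proper subgraphs do. A \textit{patch} is a critical stub graph with at least one stub. It is \textit{monochromatic} if all its stubs have the same colour.
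\end{definition}

The degree $d(v)$ counts both edges and stubs. A critical stub graph has minimum degree at least $3$, no parallel edges, and no two stubs of one colour at a vertex. A vertex is \textit{low} if it has degree $3$ and \textit{high} if it has larger degree. A path, tree or cycle is \textit{low} if all its vertices are. Let $D_3(Q)$ be the subgraph induced by the low vertices, and call its components \textit{low components}. Potential, and properties such as being triangle-free, refer to the underlying graph.

Let $\partial(Q)$ be the number of stubs. The \textit{cost} of $Q$ is
\[\sigma(Q)=3e(Q)+3\partial(Q)-5v(Q).\]
For $S\subseteq V(Q)$, let $\sigma(S)=3m-5|S|$, where $m$ is the number of edges and stubs with an end in $S$. An induced low tree with $k$ vertices has cost $k+3$, and an induced low cycle has cost equal to its length. If $Q$ has no stubs, then $\sigma(S)=\rho(Q-S)-\rho(Q)$.

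The \textit{remainder} of a subgraph $P$ of $Q$ is $S=V(Q)\setminus V(P)$. An edge or stub is \textit{unused} if it is not in $P$ and has no end in $S$. If $u$ edges and stubs are unused, then
\begin{equation}\label{split}
\sigma(Q)=\sigma(P)+\sigma(S)+3u.
\end{equation}
If $P$ is critical, then it contains all edges and stubs at those of its vertices that are low in $Q$. Hence \emph{a connected set of low vertices lies entirely in $P$ or entirely in the remainder}. We use this without further comment.

For a colouring $\phi$ of $Q-S$, let $Q_\phi[S]$ be obtained from $Q[S]$ by turning each edge $xy$ with $x\in S$ and $y\notin S$ into a stub of colour $\phi(y)$ at $x$. We call this \textit{precolouring} $Q-S$. It preserves the degrees in $S$, and $Q_\phi[S]$ has cost $\sigma(S)$. Precolouring one vertex that has no stub raises the cost by $5$. So does identifying two non-adjacent vertices, where we keep all edges and stubs. Adding an edge or stub raises the cost by $3$.

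Given a patch $Q$, add a triangle $c_1c_2c_3$ and turn each stub of colour $i$ into an edge to $c_i$. The resulting graph has a $4$-critical subgraph $W$, which we call a \textit{closure} of $Q$. It contains every vertex, edge and stub of $Q$. With $X=W-V(Q)$, we have
\begin{equation}\label{closure}
\sigma(Q)=\rho(X)-\rho(W).
\end{equation}
Here $\rho(X)$ is $5$ if $X$ is a vertex, $6$ if $X$ is a triangle, and at least $7$ otherwise. As $W$ has minimum degree at least $3$, we have $c_i\in V(X)$ exactly when some stub has colour $i$.

\begin{obs}\label{basicfacts}
Let $Q$ be a patch.
\begin{enumerate}[(i)]
\item We have $\partial(Q)\geq3$. If a colour occurs on exactly one stub, then all three colours occur.
\item We have $\sigma(Q)\geq3$, with equality only if $Q$ is monochromatic and its closure is $4$-Ore.
\item If $Q$ is triangle-free, then $\sigma(Q)\geq4$, with equality only if $v(Q)=1$.
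\end{enumerate}
\end{obs}
\begin{proof}
Part (i) holds since $W$ has minimum degree at least $3$, and (ii) follows from \eqref{closure} and Theorem \ref{known}(i). Suppose $Q$ is triangle-free and $\sigma(Q)\leq4$. By Lemma \ref{onevertex}, $X$ is not a vertex. So $X$ is a triangle and $W$ is $4$-Ore, whence $W=K_4$ by Theorem \ref{known}(iii).
\end{proof}

Gallai \cite{Ga} proved that if $W$ is $4$-critical, then each block of $D_3(W)$ is a clique or an odd cycle. By taking closures, the low cycles of a critical stub graph $Q\neq K_4$ are odd, induced and pairwise disjoint. A cycle can be coloured from lists of size two unless all the lists are equal. Thus for a low cycle $C$ with set of outside neighbours $N(C)$,
\begin{equation}\label{mono}
\text{in each colouring of $Q-C$, the vertices of $N(C)$ and the stubs on $C$ have one colour.}
\end{equation}
Call a cycle \textit{long} if it has length at least five.

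\begin{lemma}\label{gap}
Let $Q$ be a critical stub graph and let $\emptyset\neq S\subseteq V(Q)$, where $S\neq V(Q)$ if $Q$ has no stubs.
\begin{enumerate}[(i)]
\item If $S$ contains $j$ long low cycles, then $\sigma(S)\geq3+2j$. If $Q[S]$ is triangle-free, then $\sigma(S)\geq4$.
\item If $\sigma(S)=3$, or if $Q[S]$ is triangle-free and $\sigma(S)\leq6$, then $Q_\phi[S]$ is a patch for every colouring $\phi$ of $Q-S$.
\end{enumerate}
\end{lemma}
\begin{proof}
For every $\phi$, the stub graph $Q_\phi[S]$ is not colourable but its underlying graph is. So it contains a patch $P_1$. Repeating this with the remainder in place of $S$, we partition $S$ into the vertex sets of patches $P_i$ with $\sigma(S)\geq\sum\sigma(P_i)$. Each low cycle in $S$ is a low cycle of some $P_i$. Observation \ref{basicfacts} and \eqref{split} now give (ii) and the second part of (i).

By \eqref{closure}, it remains to show that a $4$-critical graph $W$ with $j$ long low cycles has $\rho(W)\leq2-2j$. We use induction on $v(W)$, and may assume that $W$ has a long low cycle $C$. If $|N(C)|=1$, then $W$ is a wheel, $j=1$ and $\rho(W)=5-v(C)\leq0$. Otherwise take distinct $x,y\in N(C)$. By \eqref{mono}, $W-C+xy$ has a $4$-critical subgraph $W'$, and $xy\in E(W')$. Each long low cycle of $W$ is a low cycle of $W'$ or is disjoint from $W'$. Say $j'$ are of the first kind. By induction, $\rho(W[V(W')])\leq5-2j'$. Partition $S'=V(W)\setminus V(W')$ into patches as above. Their closures are smaller than $W$ because $v(W')\geq4$, so $\sigma(S')\geq3+2(j-j')$. Hence $\rho(W)=\rho(W-S')-\sigma(S')\leq2-2j$.
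\end{proof}

The next lemma is Stiebitz's theorem \cite{St}, in a form that allows any set of low vertices. We include a proof for completeness.

\begin{lemma}\label{stiebitz}
If $W$ is $4$-critical and $L$ is a non-empty set of low vertices, then $W-L$ has at most as many components as $W[L]$.
\end{lemma}
\begin{proof}
Let $L$ be a minimal counterexample. Call the components of $W[L]$ \textit{pieces} and those of $W-L$ \textit{parts}. Any $j\geq1$ pieces are adjacent to at least $j+1$ parts. For the set of all pieces this holds because $W$ is connected, and a smaller set violating it could be removed from $L$. Colour the parts. We show by induction on the number of pieces that this condition lets us permute the colours in each part and then colour all the pieces, a contradiction.

Suppose some $j\geq1$ pieces, but not all, are adjacent to exactly $j+1$ parts. Colour them by induction and merge them with these parts into one part. The other pieces still satisfy the condition, and we are done.

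Otherwise, take a piece $B$ and a vertex $v$ that is not a cut-vertex of $B$. If $v$ has neighbours in at most one part, then $B\neq\{v\}$. In this case colour $v$ and move it to that part (or to any part if there is none). Then $B-v$ is connected and is still adjacent to two parts. Repeating this, we reach a vertex $v$ with neighbours in two different parts. Permute colours so that these neighbours agree, and merge the two parts. The other pieces still satisfy the condition, so we colour them by induction. Finally we colour what is left of $B$ greedily, in order of decreasing distance from $v$.
\end{proof}

Let $\cyc(Q)$ be the number of low cycles of $Q$, and let $\ex(Q)$ be the sum of $d(v)-4$ over its high vertices.

\begin{cor}\label{stubbound}
Every patch $Q$ satisfies $\sigma(Q)\geq\partial(Q)+1+\ex(Q)-\cyc(Q)$.
\end{cor}
\begin{proof}
Let $L$ and $H$ be the sets of low and high vertices. Let $m=e(Q)+\partial(Q)$, and let $m_H$ count the edges and stubs with no end in $L$. If $W$ is a closure, then $W-L$ has at least $1+|H|-m_H$ components. Lemma \ref{stiebitz} gives
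\[1+|H|-m_H\leq|L|-e(Q[L])+\cyc(Q),\]
which is also clear if $L=\emptyset$. As $m=m_H+3|L|-e(Q[L])$, we get $m\geq1+v(Q)+|L|-\cyc(Q)$. Now add the degree sum $2m-\partial(Q)=4v(Q)-|L|+\ex(Q)$.
\end{proof}

We end with the discharging rule that is used throughout.

\begin{lemma}\label{charge}
Let $Q$ be a critical stub graph with no low cycle. Suppose $\eta$ edges join two high vertices and $\partial_H$ stubs are at high vertices. Then, summing over the low components $T$,
\[4\sigma(Q)-6\partial(Q)=2\eta+5\ex(Q)+\partial_H+\sum_T\bigl(2-v(T)-\partial(T)\bigr).\]
\end{lemma}
\begin{proof}
Give each vertex $v$ the charge $6d(v)-20$. The total is $4\sigma(Q)-6\partial(Q)$. Each high vertex $v$ sends $1$ to each of its edges and stubs, and keeps $5(d(v)-4)$. A low component $T$ starts with $-2v(T)$ and collects $1$ from each of the $v(T)+2-\partial(T)$ edges leaving it.
\end{proof}

\section{Properties of patches of small cost}\label{small}

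A stub graph is \textit{sparse} if it is triangle-free and all its non-empty subgraphs have potential at least $4$.

\begin{definition}
A patch is \textit{basic} if it has one of the following types.
\begin{itemize}
\item[(P)] A low path with $k\leq3$ vertices. The cost is $k+3$.
\item[(C)] A $5$-cycle with one stub at each vertex, all of one colour. The cost is $5$.
\item[(C$^+$)] A patch obtained from one of type (C), with stubs of colour $i$, by adding a vertex $f$ with stubs of the other two colours and replacing one or two stubs of the cycle by edges to $f$. The cost is $6$.
\item[(J)] The graph $J-t'$ with one stub at each of $t,p,q,r$, all of one colour. The cost is $6$.
\end{itemize}
\end{definition}

Every basic patch has $\partial\leq\sigma$, and only types (C) and (J) are monochromatic. The aim of this section is the following theorem.

\begin{thm}\label{classify}
Every sparse patch of cost at most $6$ is basic.
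\end{thm}

Some of the reductions are needed again in Section \ref{counterexample}, so we state them separately.

\begin{definition}
A sparse patch $Q$ is \textit{tame} if the following hold.
\begin{itemize}
\item[(T1)] If $\emptyset\neq S\subsetneq V(Q)$ and $\sigma(S)\leq6$, then $Q_\phi[S]$ is basic for every colouring $\phi$ of $Q-S$.
\item[(T2)] After adding an edge to $Q$, or identifying two non-adjacent vertices, every patch in the resulting stub graph has cost at least $\sigma(Q)-2$.
\end{itemize}
\end{definition}

By Lemma \ref{gap}(ii), Theorem \ref{classify} will imply that every sparse patch satisfies (T1).

\begin{obs}\label{tree}
Let $Q$ be a sparse patch satisfying (T1), and let $\emptyset\neq S\subsetneq V(Q)$ contain no low cycle. Suppose that $\sigma(S)\leq6$, or that $\sigma(S)=7$ and some low vertex $v\in S$ has at most one neighbour in $S$. Then $S$ induces a low tree with $\sigma(S)-3$ vertices.
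\end{obs}
\begin{proof}
The first case is immediate. In the second, $v$ has a neighbour in $S$, as otherwise $\sigma(S-v)=3$. So $\sigma(S-v)=6$, and the first case applies to $S-v$.
\end{proof}

\begin{lemma}\label{tame}
Let $Q$ be a tame patch with cost $\sigma$ and $\partial$ stubs.
\begin{enumerate}[(i)]
\item If $Q$ has a low cycle with no stub on it, then $3\sigma\geq2\partial+11$.
\item Suppose $Q$ has no low cycle. If $a,b$ are two neighbours of a low vertex $v$, then the component $B$ of $D_3(Q)-\{a,b\}$ containing $v$ has at most four vertices.
\item Suppose $Q$ has no low cycle. Let $T$ be a low component with at least three vertices whose stubs are at distinct leaves, and suppose some leaf has no stub. Then $3\sigma\geq2\partial+10$, with equality only if $T$ has three vertices and exactly one stub.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{onevertex} and sparseness, adding an edge to $Q$ creates no $4$-critical graph. Neither does identifying two neighbours $a,b$ of a low vertex $v$. Indeed, such a graph would avoid $v$ and come from a subgraph of $Q$ of potential at most $4$ containing $a$ and $b$, and adding $v$ would give potential at most $3$. So all critical subgraphs taken below are patches.

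(i) Let $C$ be the cycle. As $Q$ is triangle-free, $|N(C)|\geq3$. For distinct $x,y\in N(C)$, there is a patch $P\subseteq Q-C+xy$ by \eqref{mono}. Its remainder $S$ in $Q+xy$ contains $C$. By (T1), $\sigma(S)\geq5$, with equality only if $S=V(C)$. Since $\sigma+3=\sigma(P)+\sigma(S)+3u$, (T2) gives $P=Q-C+xy$ and $\sigma(P)=\sigma-2$. This holds for every pair $x,y$, so each vertex of $N(C)$ has degree at least $3$ in $Q-C$. Thus $x$ is high in $P$, and all low cycles of $P$ are long. Corollary \ref{stubbound} gives $\cyc(P)\geq\partial-\sigma+3$, and Lemma \ref{gap} gives $\sigma-2\geq3+2\cyc(P)$. The inequality follows.

(ii) Identify $a$ and $b$ to a vertex $a^*$, and take a patch $P$ in the result. As $v$ now has parallel edges, the remainder $S$ contains $B$. Also $a^*\in V(P)$, since $Q$ is critical. From $\sigma+5=\sigma(P)+\sigma(S)+3u$ and (T2), we get $\sigma(S)+3u\leq7$. By Observation \ref{tree}, $S=V(B)$ and $v(B)\leq4$.

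(iii) Let $v$ be a leaf with no stub, let $a,b$ be its high neighbours, and let $k=v(T)$. In the proof of (ii) we now have $B=T$, $k\in\{3,4\}$, $u=0$ and $\sigma(P)=\sigma+2-k$.

Suppose $vyw$ is a path in $T$ with $w$ adjacent to $a$. Let $y'$ be the third neighbour of $y$. Every colouring of $Q-\{v,y,w\}$ gives $a$ and $y'$ the same colour, for otherwise we give $y$ the colour of $a$ and extend to $v$ and $w$. So $Q-\{v,y,w\}+ay'$ contains a patch. Its remainder in $Q+ay'$ has cost at least $6$ by Observation \ref{tree}, so the patch has cost at most $\sigma-3$, contrary to (T2). The same holds for $b$.

Let $j$ count the stubs of $T$ together with the edges from $T-v$ to $\{a,b\}$. By the last paragraph, such an edge can start only at distance three from $v$ in $T$. Checking the three possible trees gives $j\leq k-2$. Hence $a^*$ is high in $P$, all low cycles of $P$ are long, and $\partial(P)+\ex(P)\geq\partial+2-j$. Corollary \ref{stubbound} gives $\cyc(P)\geq\partial-\sigma+k+1-j$. With $\sigma(P)\geq3+2\cyc(P)$, we obtain $3\sigma\geq2\partial+3k+3-2j$. The right side is at least $2\partial+10$, with equality only if $k=3$ and $j=1$.
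\end{proof}

\begin{proof}[Proof of Theorem \ref{classify}]
Let $Q$ be a counterexample with fewest vertices, with cost $\sigma\leq6$ and $\partial$ stubs. By minimality and Lemma \ref{gap}(ii), $Q$ satisfies (T1).

\begin{claim}\label{onestub}
Each vertex has at most one stub, and $\partial\geq4$.
\end{claim}
\begin{proof}
Suppose $f$ has at least two stubs. It has exactly two, as $v(Q)>1$. Precolouring $f$ gives a basic patch of cost at most $5$. Since $Q$ is triangle-free, $Q$ has type (P) or (C$^+$), a contradiction.

Suppose $\partial=3$, and let $W$ be a closure. If $Q$ is monochromatic, then $\rho(W)\leq-1$ by Lemma \ref{onevertex}. Otherwise the stubs have three different colours and $W$ has exactly one triangle, so again $\rho(W)\leq-1$. Thus $\sigma\geq6$ and $\rho(Q)=9-\sigma\leq3$, contrary to sparseness.
\end{proof}

\begin{claim}\label{nopath}
There is no path $pqr$ whose vertices all have stubs of the same colour.
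\end{claim}
\begin{proof}
Suppose there is one, with stubs of colour $1$. Let $S=V(Q)\setminus\{p,q,r\}$, so $\sigma(S)=\sigma$. Both $p$ and $r$ have a neighbour in $S$. Precolouring $(p,q,r)$ by $(2,3,2)$ and by $(3,2,3)$ gives two basic patches on $S$, of the same type. A patch has no repeated stub, and $Q$ is triangle-free. So a vertex of $S$ has at most one neighbour on the path, and if it has one, then its stub in $Q$ (if any) has colour $1$. In particular $|S|>1$.

\textbf{Type (P).} Each end of $S$ has a stub of colour $1$ and a neighbour on $pqr$. If $|S|=2$, then $Q$ has type (C). If $|S|=3$, then the ends must be forced to take different colours, so exactly one of them is adjacent to $q$, and the middle vertex must have a stub of colour $1$. But then $p$ or $r$ has no neighbour in $S$.

\textbf{Type (C) or (J).} Both patches are monochromatic, so all their stubs come from edges to $p$ or $r$. For type (C) this gives a triangle. For type (J), the absence of triangles means that one of $p,r$ forms a copy of $J$ with $S$, contrary to sparseness.

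\textbf{Type (C$^+$).} The vertex $f$ has a stub of colour $1$ and a neighbour on the path. So the colour $i$ differs in the two patches, and all stubs of the cycle come from edges to the path. They come from the colour class of the path that is not adjacent to $f$. Both $p$ and $r$ have neighbours in $S$, so $f$ is adjacent to $q$, and each vertex of the cycle is adjacent to one of $p,r,f$. As $Q$ is triangle-free, it has type (J).
\end{proof}

\begin{claim}\label{istame}
The patch $Q$ is tame and has no low cycle.
\end{claim}
\begin{proof}
If a patch $P$ violates (T2), then $\sigma(P)=3$. So $P$ is monochromatic, and its closure $W$, with added vertex $z$, is $4$-Ore. Let $w$ be the identified vertex or an end of the new edge. Every triangle of $W$ contains $z$ or $w$. If $W\neq K_4$, then by Theorem \ref{known}(iii) and (iv) some diamond of $W$ avoids $w$. (In the Moser spindle, $w$ cannot be the degree $4$ vertex, whose deletion leaves two disjoint triangles.) Both triangles of this diamond contain $z$, which contradicts Claim \ref{nopath}. If $W=K_4$, then $P$ is a triangle with three stubs of one colour. Undoing the addition or identification again gives a path forbidden by Claim \ref{nopath}. Hence $Q$ is tame.

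Suppose $C$ is a low cycle. By Lemma \ref{tame}(i) it has a stub, say of colour $1$. By \eqref{mono} and Claim \ref{nopath} there is a vertex $x\in N(C)$. Add a stub of colour $1$ at $x$. By \eqref{mono}, the result has a patch $P$ disjoint from $C$. Its remainder has cost at least $5$, so $\sigma(P)\leq4$. Thus $P$ is a vertex with three stubs, contrary to Claim \ref{onestub}.
\end{proof}

\begin{claim}\label{anchor}
Let $v$ be a low vertex with a stub and with neighbours $b$ and $c$, where $c$ is low. Then $b$ has a stub of the same colour.
\end{claim}
\begin{proof}
Let the colour be $1$, and suppose not. Precolour $b$ with $1$, and take a patch $P$ with remainder $S$. Then $v,c\in S$ and $\sigma(P)+\sigma(S)+3u\leq11$. By Claim \ref{onestub}, $v(P)>1$, so both $\sigma(P)$ and $\sigma(S)$ are at least $5$. It follows that $u=0$, that $b$ has no stub (which would lower the bound to $8$), that $P$ is basic, and that $S$ induces a low path $vc$ or $vcw$.

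Let $N$ be the set of neighbours of $b$ in $P$. It is non-empty and independent, and it contains every vertex with two stubs in $P$. We colour $Q[V(P)]$ so that all of $N$ gets colour $1$.
\begin{itemize}
\item In type (P), the path has three vertices and $N$ consists of its ends. The middle vertex can take $2$ or $3$.
\item In type (C), we colour the paths of $P-N$ with $2$ and $3$.
\item In type (C$^+$), we have $i\neq1$ and $N=\{f\}$. The lists left on the cycle are not all equal.
\item In type (J), sparseness implies that $N$ is $\{t\}$ or a proper subset of $\{p,q,r\}$. We can colour the rest of $\{t,p,q,r\}$ with $2$ and $3$ so that $p,q,r$ are not all alike, and then colour the cycle.
\end{itemize}
Now $b$ may take either $2$ or $3$. If $w$ exists and is adjacent to $b$, give $c$ and $b$ a common colour in $\{2,3\}$ and extend to $v$ and $w$. Otherwise colour $w$ (if it exists) and $c$ greedily, and give $b$ the colour of $c$, or colour $2$ if $c$ has colour $1$. Then $v$ can be coloured. So $Q$ is colourable, a contradiction.
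\end{proof}

By Claims \ref{nopath} and \ref{anchor}, if a vertex with a stub lies in a low component with at least two vertices, then it is a leaf, and it has a high neighbour with a stub of the same colour. We call the leaf \textit{anchored} and the neighbour its \textit{anchor}. Different leaves have different anchors by Claim \ref{nopath}. Corollary \ref{stubbound} gives $\partial\leq5$, so the number $m$ of anchored leaves is at most $2$.

By Lemma \ref{tame}(iii), a low component with at least three vertices is a three-vertex path with one anchored leaf, or a path with two anchored leaves. In the second case it has at most five vertices, by Lemma \ref{tame}(ii) at its second vertex. Let $s$ be the sum of $v(T)-2$ over these components, so $s\leq3$. Let $n_1$ count the isolated vertices of $D_3(Q)$ with no stub. Lemma \ref{charge} gives
\[4\sigma-6\partial\geq2\eta+(\partial_H-m)+n_1-s\geq-3.\]
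Hence $\sigma=6$, $\partial=4$, and
\begin{equation}\label{budget}
2\eta+(\partial_H-m)+n_1\leq s.
\end{equation}

We now colour the high vertices. A low vertex \textit{sees} the colours of its stubs and high neighbours. The colouring extends to a low component $T$ in each of these situations: some vertex of $T$ sees a colour twice; $T$ is a path with an odd number of vertices and some colour is seen by none of them; or $T$ is an edge whose ends see different sets of colours.

\textbf{Case 1: $m\leq1$.} Then $s\leq1$, so $\eta=0$ and $\partial_H\leq2$. Give all high vertices one colour that is on none of their stubs. Every low component has a vertex with two high neighbours, so $Q$ is colourable.

\textbf{Case 2: $m=2$.} The four stubs are at the anchored leaves and their anchors. If two colours occur on them, then a closure has potential at least $1$ by \eqref{closure}, and has exactly two triangles, which are disjoint. This contradicts Lemma \ref{diamond}. So all stubs have colour $1$, say. By Claim \ref{nopath}, the anchors are not adjacent and neither are the anchored leaves. By \eqref{budget}, $\eta\leq1$. If $\eta=1$, let $w$ be an end of the edge joining two high vertices, chosen not to be an anchor.

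Suppose no low component has four vertices. Give $w$ (if it exists) colour $1$ and all other high vertices colour $2$. No vertex sees colour $3$, so only the two-vertex components need checking. If $\eta=0$, each has an end that is not anchored. If $\eta=1$, then $s\geq2$, so they have no stubs, and each has an end not adjacent to $w$. In both cases this end sees colour $2$ twice.

Suppose instead that $x_1x_2x_3x_4$ is a low component. Give the high neighbour $c$ of $x_2$ colour $3$. If $\eta=1$ and $c$ is not on that edge, give $w$ colour $1$. Give all other high vertices colour $2$. The anchor of $x_1$ is not $c$, so we can colour $x_1$ with $3$ and then colour $x_4,x_3,x_2$ in turn. The other low components have no stubs and at most two vertices. Those with two vertices can be coloured because colours $1$ and $3$ each appear on at most one high vertex. If there is one with a single vertex, then $\eta=0$ by \eqref{budget}, and it does not see colour $1$.

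In every case $Q$ is colourable, a contradiction.
\end{proof}

\section{Properties of a counterexample}\label{counterexample}

For the rest of the paper, $G$ is a triangle-free $4$-critical graph with $\rho(G)\geq-3$. By Theorem \ref{MSintro}, $\rho(G)\in\{-2,-3\}$. A non-empty set $R\subseteq V(G)$ is \textit{tight} if $\rho(R)\leq3$. The complement of a tight set has cost at most $6$.

\begin{lemma}\label{tight}
No two tight sets are disjoint. Consequently, if $R\neq V(G)$ is tight, then precolouring $R$ gives a basic patch.
\end{lemma}
\begin{proof}
Suppose $R$ and $R'$ are disjoint tight sets, each minimal under inclusion. The \textit{boundary} of $R$ is the set of its vertices with a neighbour outside $R$. It has at least two vertices, as $G$ is $2$-connected. If every colouring of $G[R]$ is constant on the boundary, then adding an edge between two boundary vertices creates a $4$-critical graph inside $R$. Lemma \ref{onevertex} and minimality then give $\rho(R)\leq2$. So either $\rho(R)\leq2$, or some colouring of $G[R]$ is not constant on the boundary. The same holds for $R'$.

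Precolour $R$, using such a colouring if there is one. By Lemma \ref{gap}(ii) we get a patch. Let $W$ and $X$ be as in \eqref{closure}. In both cases $\rho(X)-\rho(R)\geq3$, so
\[\rho(W)=\rho(X)-\rho(R)+\rho(G)\geq0.\]
The set $R'$ induces the same graph, with the same boundary, in $W$ as in $G$. By Lemma \ref{gap} and Observation \ref{basicfacts}(ii), its complement in $W$ has cost at least $3$, and at least $4$ if some colouring of $R'$ is not constant on the boundary. In both cases $\rho(W)\leq-1$, a contradiction.

Thus $G-R$ is sparse whenever $R$ is tight, and Theorem \ref{classify} gives the second statement.
\end{proof}

\begin{lemma}\label{acyclic}
The graph $D_3(G)$ is a forest.
\end{lemma}
\begin{proof}
Suppose $C$ is a low cycle. Then $|N(C)|\geq3$. For distinct $x,y\in N(C)$, let $W$ be a $4$-critical subgraph of $G-C+xy$. By Lemma \ref{onevertex}, $\rho(W-xy)\leq2$. So the complement of $V(W)$ has cost at most $5$, and it contains $C$. By Lemma \ref{tight} it is $V(C)$, and therefore $W=G-C+xy$ and $\rho(W)=-1$. This holds for every pair, so every vertex of $N(C)$ has at least three neighbours outside $C$.

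Precolouring $x$ in $W$ gives a monochromatic patch of cost $6$ with underlying graph $G-C-x$. Suppose this graph contains a tight set. The complement of that set contains $C$ and $x$, so it has type (C$^+$) or (J), with $C$ as its low cycle. In both types a neighbour of the cycle has only two edges and stubs not leading to the cycle, a contradiction.

So the patch is sparse, and it has type (C) or (J). Type (C) gives $W=W_5$, which has potential $0$. Type (J) gives $W=J+tt'$, and $xy=tt'$ because $G$ is triangle-free. Hence $G-C=J$, and $x,y$ are its only two vertices with three common neighbours. This cannot hold for every pair in $N(C)$.
\end{proof}

By the last two lemmas, \emph{every non-empty set $S\subsetneq V(G)$ with $\sigma(S)\leq6$ induces a low path}. In particular, deleting any high vertex from $G$ leaves a sparse graph.

Let $A$ be an independent set containing a high vertex, and let $G_A$ be obtained by precolouring all of $A$ with colour $1$. It has cost $5|A|-\rho(G)$ and is not colourable. An \textit{$A$-patch} is a critical subgraph of $G_A$. Every $A$-patch is a sparse monochromatic patch. So it has type (C), type (J), or cost at least $7$.

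\begin{lemma}\label{seven}
If $|A|=2$, then every $A$-patch has cost at least $7$.
\end{lemma}
\begin{proof}
Type (C) would give a triangle in $G$. Type (J) would give a copy of $J$ in $G$, since $t$ is adjacent to one vertex of $A$ and so $p,q,r$ are adjacent to the other. So suppose $J\subseteq G$, and let $S=V(G)\setminus V(J)$. Then $\sigma(S)+3u=2-\rho(G)\in\{4,5\}$. Thus $J$ is induced and $S$ is a low vertex or two adjacent low vertices.

In a $4$-critical graph, no vertex has its neighbourhood contained in that of another. Hence $S=\{x,y\}$ with $xt,yt'\in E(G)$. The $5$-cycle $w_0w_1w_2w_3w_4$ of $J$ is not low, so we may assume that $w_0$ is adjacent to $x$. Give $t,t',w_0,w_2$ colour $1$. Colour $p,q,r$ with $2$ and $3$ so that those adjacent to $w_3$ and $w_4$ differ. This extends to $w_1,w_3,w_4$, then to $y$, and then to $x$, a contradiction.
\end{proof}

\begin{lemma}\label{pairs}
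\begin{enumerate}[(i)]
\item Let $T$ be a low component, and let $a,a'$ be high neighbours of one vertex of $T$. Then $v(T)\leq3$, and $Q_{aa'}:=G_{\{a,a'\}}-V(T)$ is a patch of cost $7-\rho(G)-v(T)$.
\item If $pqrs$ is a $4$-cycle, then its vertices are high. Deleting one stub at each of $q$ and $s$ from $G_{\{p,r\}}$ gives a patch of cost $7$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|A|=2$ and an $A$-patch has remainder $S$ in $G_A$, then $\sigma(S)+3u\leq13-7=6$. So either $S=\emptyset$, or $u=0$ and $S$ induces a low path with at most three vertices. In (i), take $A=\{a,a'\}$. Then $S$ contains $V(T)$, so it equals $V(T)$.

In (ii), label the cycle so that $p$ is high, using Lemma \ref{acyclic}, and take $A=\{p,r\}$. Each of $q,s$ lies in $S$ or has an unused stub. If $S\neq\emptyset$, then $q$ and $s$ are the ends of a low three-vertex path, so they have the same neighbourhood, which is impossible. Hence $S=\emptyset$, $u=2$, the patch has cost $7$, and $q,s$ are high. Repeating this with the other diagonal shows that $r$ is high.
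\end{proof}

Every low component has a vertex with two high neighbours. By (i), therefore, every long cycle of $G$ has at least two high vertices. A vertex of an $A$-patch is \textit{lowered} if it is low in the patch and high in $G$. The next lemma controls the low cycles in Corollary \ref{stubbound}.

\begin{lemma}\label{manystubs}
Let $Q$ be an $A$-patch with $|A|\leq3$ and $\sigma(Q)\leq8$. If $g=\partial(Q)-\sigma(Q)\geq0$, then $G$ has a $4$-cycle and $Q$ has at least $g+4$ lowered vertices.
\end{lemma}
\begin{proof}
By Corollary \ref{stubbound}, $Q$ has a low cycle $C$. It contains at least two lowered vertices.

\textbf{Case 1: $N(C)=\emptyset$ in $Q$.} Then $V(Q)=V(C)$, $g=0$ and $v(C)\in\{5,7\}$. Label each vertex of $C$ by a neighbour in $A$. Adjacent vertices get different labels. If $v(C)=5$, then two labels are repeated, and four vertices of $C$ lie on $4$-cycles of $G$. If $v(C)=7$, then two vertices at distance two have the same label, so three consecutive vertices lie on a $4$-cycle. The other four are not all low in $G$. In both cases Lemma \ref{pairs} gives four lowered vertices.

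\textbf{Case 2: some colouring $\phi$ of $Q-C$ gives $N(C)\neq\emptyset$ a colour other than $1$.} Let this colour be $2$. Then $C$ has no stub. Take distinct $x,y\in N(C)$ and a critical subgraph $P_1$ of $Q-C+xy$. It contains $xy$, and it is a patch because $Q$ is sparse. Suppose $P_1,\dots,P_{i-1}$ cover a set $R$ of vertices, and some $w\in N(C)$ is not in $R$. In $Q-C$, precolour $R$ by $\phi$ and add a stub of colour $2$ at $w$. By \eqref{mono} the result contains a patch $P_i$, and $P_i$ uses the new stub because $\phi$ is a colouring. By Observation \ref{basicfacts}(i), at least two stubs of $P_i$ have a colour other than $1$, and so are not stubs of $Q$.

Stop when $N(C)\subseteq R$. Let $S=V(Q)\setminus R$ and $\lambda=\sum_i(\sigma(P_i)-3)\geq0$. Then $\sigma(Q)=\lambda+\sigma(S)+3u$, where $u$ counts the edges and stubs of $Q[R]$ that appear in no $P_i$. Since $C$ is a component of $Q[S]$ and $\sigma(S)\leq8$, Lemma \ref{gap}(i) gives $S=V(C)$. Also $\lambda\leq3$, so by the same lemma the $P_i$ have at most one long low cycle in total. They have at most one low triangle, as every triangle uses $xy$. By Corollary \ref{stubbound},
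\[\partial(Q)\leq\partial(P_1)+\sum_{i\geq2}(\partial(P_i)-2)+u\leq\lambda+2+\sum_i\cyc(P_i)+u\leq\lambda+4+u<\sigma(Q),\]
a contradiction.

\textbf{Case 3: every colouring of $Q-C$ gives $N(C)\neq\emptyset$ colour $1$.} Add a stub of colour $1$ at some $x\in N(C)$, and take a patch $P$ disjoint from $C$, with remainder $S$. It is monochromatic and contains the new stub. We have $\sigma(P)+\sigma(S)+3u=\sigma(Q)+3\leq11$, and both costs on the left are at least $5$. So $u=0$, $P$ has type (C) or (J), and precolouring $Q-S$ gives a basic patch, which has at most $\sigma(S)$ stubs. Let $\ell\geq1$ be the number of edges between $S$ and $P$. Then $\partial(Q)\leq(\partial(P)-1)+(\sigma(S)-\ell)$, so
\[0\leq g\leq\partial(P)-\sigma(P)+2-\ell.\]
Hence $P$ has type (C) and $\ell\leq2-g$. Four vertices of $P$ have a neighbour in $A$, so two of them have the same one. Thus three vertices of $P$ lie on a $4$-cycle and are high in $G$. At most $\ell-1\leq1-g$ vertices of $P$ are high in $Q$. So $P$ contains at least $g+2$ lowered vertices of $Q$, and $C$ contains two more.
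\end{proof}

\begin{lemma}\label{girth}
The graph $G$ has girth at least five.
\end{lemma}
\begin{proof}
Suppose $pqrs$ is a $4$-cycle, and let $Q$ be the patch in Lemma \ref{pairs}(ii). It has $d_G(p)+d_G(r)-2$ stubs and at most two lowered vertices. By Lemma \ref{manystubs}, $d_G(p)=d_G(r)=4$, and by symmetry $d_G(q)=d_G(s)=4$. So $\partial(Q)=6$, and the lowered vertices are $q$ and $s$.

The two neighbours of $q$ in $Q$ have no stubs. Let $b$ be one of them, high in $Q$ if possible. Precolour $b$ with $1$ and take a patch $P$ with remainder $S$. This is a $\{p,r,b\}$-patch, $q\in S$, and $\sigma(P)+\sigma(S)+3u=12$. Thus $5\leq\sigma(P)\leq8$ and $\sigma(S)\leq7$. A low cycle of $Q$ must contain both $q$ and $s$, and hence $b$. By Observation \ref{tree}, $S$ induces a low tree, say with $k$ vertices. Apart from $qb$ and the stub at $q$, there are $k$ edges and stubs leaving this tree. Suppose $\ell$ of them are edges to $P$. Then
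\[\partial(P)\geq6+(d_Q(b)-2)-(k-\ell)-u\qquad\text{and}\qquad\sigma(P)=9-k-3u,\]
so $g=\partial(P)-\sigma(P)\geq d_Q(b)-5+\ell+2u$. The number of lowered vertices of $P$ is at most $1+\ell+2u\leq g+3$. By Lemma \ref{manystubs}, it is enough to show that $g\geq0$.

If $\sigma(P)=5$, then $P$ has type (C) and $g=0$. Otherwise $k\leq3$. If $k=1$, then the other neighbour of $q$ is high, so $b$ is high, $\ell=1$ and $g\geq0$. If $k\geq2$, then $S$ induces a path $qx$ or $qxy$. The vertex $x$ has no stub and is not adjacent to $b$. The vertex $y$ has at most one stub. It is not adjacent to $b$, as otherwise $q,x,y$ would lie on a $4$-cycle and all be lowered in $Q$. Hence $\ell\geq2$ and $g\geq0$.
\end{proof}

Types (C) and (J) both give a $4$-cycle when $|A|\leq3$, so we obtain the following.

\begin{cor}\label{three}
If $Q$ is an $A$-patch with $|A|\leq3$, then $\sigma(Q)\geq7$. If moreover $\sigma(Q)\leq8$, then $\partial(Q)<\sigma(Q)$.
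\end{cor}

By Lemma \ref{girth}, the patch $Q_{aa'}$ has $d_G(a)+d_G(a')-2\geq6$ stubs. There is thus little room to give a third vertex colour $1$.

\begin{lemma}\label{step}
Suppose $Q=Q_{aa'}$ has cost $\sigma\leq8$ and $\partial$ stubs. Let $v$ be a low vertex of $Q$ with a stub, and let $b$ be a neighbour of $v$ with no stub. Let $B$ be the component of $D_3(Q)-b$ containing $v$, and suppose $\beta$ vertices of $B$ have no stub. Then
\[v(B)\leq3\qquad\text{and}\qquad d_Q(b)+\beta\leq\sigma-\partial+2.\]
\end{lemma}
\begin{proof}
Precolour $b$ with $1$ and take a patch $P$ with remainder $S\supseteq V(B)$. It is an $\{a,a',b\}$-patch, so $\sigma(S)+3u\leq\sigma+5-7\leq6$, and $u=0$. For a colouring $\phi$ of $Q-S$, the patch $Q_\phi[S]$ is basic, and in it $v$ has stubs of colours $1$ and $\phi(b)$. So it has type (P), or type (C$^+$) with $f=v$.

In the second case the stubs on the cycle have the third colour. So in $Q$ the cycle has no stub and no edge to $b$. Then $\sigma(P)=7$ and $\partial(P)=\partial+d_Q(b)-2\geq7$, contrary to Corollary \ref{three}.

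Hence $S=V(B)$ and $k=v(B)\leq3$. By Lemma \ref{girth}, $v$ is the only neighbour of $b$ in $B$. So $\sigma(P)=\sigma+2-k$ and $\partial(P)=\partial+(d_Q(b)-1)-(k-\beta)$. If $\sigma(P)\leq8$, then Corollary \ref{three} gives $\partial(P)<\sigma(P)$, which is the required inequality.

It remains to consider $\sigma=8$ and $k=1$, where $\beta=0$ and $\sigma(P)=9$. Suppose the inequality fails, so that $\partial+d_Q(b)\geq11$. As $\partial\leq7$, the vertex $b$ is high. We have $\partial(P)\geq9$, so $P$ has a low cycle $C$. We follow the cases of Lemma \ref{manystubs} for $P$, which has at most three lowered vertices: at most two next to the deleted low component of $G$ (which has at most two vertices, since $\sigma=8$), and one next to $v$. Each long low cycle has two lowered vertices, so $\cyc(P)=1$. Corollary \ref{stubbound} then gives $\partial(P)=9$ and $\ex(P)=0$.

If $V(P)=V(C)$, then $C$ is a $9$-cycle, and by Lemma \ref{girth} its vertices are adjacent to $a,a',b$ periodically. Thus each of $a,a',b$ is within distance two of every vertex of $C$. The third neighbour $w$ of $v$ lies on $C$, and $v$ is adjacent to $b$ and to one of $a,a'$. So $w$ and a path of length at most two from $w$ to $b$, avoiding $v$, lie on a cycle of length at most four, a contradiction.

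Otherwise fix a colouring $\phi$ of $P-C$, giving $N(C)$ a colour other than $1$ if possible. Cover $N(C)$ by patches $P_1,P_2,\dots$ as in Case 2 of Lemma \ref{manystubs}, where each new stub has the colour of $N(C)$. If that colour is $1$, obtain $P_1$ by adding a stub instead of an edge. With $\lambda$, $u$ and the uncovered set $S'$ defined as there, $9=\lambda+\sigma(S')+3u$, so $\lambda\leq4$.

Suppose the colour is $1$. Then $P_1$ is monochromatic, and $\sigma(P_1)\geq7$, since types (C) and (J) would give a $4$-cycle. So $P_1$ is all of $P-C$ with one new stub at some $x\in N(C)$, it has cost $7$, and $v(C)=5$. At most three vertices of $C$ have stubs, by Lemma \ref{girth}. Hence $\partial(P_1)\geq7$, and $P_1$ has a low cycle $C'$. The counting in Cases 1 to 3 of Lemma \ref{manystubs} uses only that the patch is sparse and monochromatic. Applied to $P_1$, it shows that $P_1$ is a $7$-cycle, or consists of $C'$ and a second $5$-cycle, four of whose vertices have stubs, joined by at most two edges. In either case at most one vertex of $P_1$ is high. Now $N(C)$ has a second vertex $y$, by Lemma \ref{girth}. The choice of $x$ was arbitrary, so $x$ has degree at least $3$ in $P-C$ and is the high vertex of $P_1$. Thus $P_1$ is of the second kind with two joining edges, and all vertices of $P-C$ have degree $3$. But then choosing $y$ instead of $x$ shows that $y$ is also the high vertex of such a patch. The high vertex lies on the second $5$-cycle and is an end of a joining edge. The graph $P-C$ is $2$-connected with ten vertices and twelve edges, and $C'$ and the rest of the second cycle are low in $P_1$. The six stubs of $P-C$ and the three of $C$ account for $\partial(P)$, so $N(C)=\{x,y\}$. Hence every vertex of $P-C$ other than $x,y$ is low in $P$, and at most one of these eight vertices is lowered. They induce a connected graph or, after deleting the neighbour $y\in V(C')$ of $x$, two four-vertex paths joined by an edge. In the latter case each path needs a lowered vertex by Lemma \ref{pairs}(i). In general, $C'$ and the second cycle each contain two vertices that are high in $G$, so together they need four, while only $x$, $y$ and one lowered vertex are available. This is a contradiction.

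Suppose the colour is not $1$. By Lemma \ref{girth}, $|N(C)|=5$. If $S'\neq V(C)$, then $S'\setminus V(C)$ has cost $4$ and is a single vertex with at most one stub, while $\lambda=u=0$ and $\partial(P_1)=3$, so $\partial(P)\leq4$. Thus $S'=V(C)$, and the count in Case 2 gives $9\leq\lambda+2+\sum_i\cyc(P_i)+u$. There are at most $\lambda/2$ long low cycles and one low triangle. This forces $\lambda=4$, $u=0$, a low triangle in $P_1$, and $\sigma(P_i)=3+2j_i$ for every $i$, where $P_i$ has $j_i$ long low cycles. It also forces equality in Corollary \ref{stubbound}, with $\ex(P_i)=0$, and each $P_i$ with $i\geq2$ has exactly two stubs that are not stubs of $P$. Such a $P_i$ cannot have type (C), as then all five stubs would have colour $2$. So either there is only $P_1$, or $\sigma(P_1)=3$ and there is one more patch, of cost $7$. If $\sigma(P_1)=3$, then its closure is $4$-Ore, and as in Claim \ref{istame} there is a path of three vertices with stubs in $P_1-xy$. By Theorem \ref{known}(iv) and Lemma \ref{girth} the closure is $K_4$, since a diamond avoiding the added vertex would leave a cycle of length at most four after deleting $xy$. So $P_1-xy$ is a path $xwy$ with three stubs. In this case $x$ and $y$ have a common neighbour, and with $C$ they lie on a cycle. If instead there is only $P_1$, then $x$ and $y$ lie on a low triangle of $P_1$, so again they have a common neighbour $w$, and all three are low in $P$. The pair $x,y$ was arbitrary, so any two of the five vertices of $N(C)$ have a common neighbour in $P-C$. In the first alternative only one edge joins $P_1$ to the rest of $P-C$. So in both alternatives one of $x,y$, say $x$, has at most two neighbours in $P-C$, and in the first it has only one. That one neighbour has a stub and degree at most $4$, so it is not adjacent to all of $N(C)$. Hence the second alternative holds for every pair. Then each vertex of $N(C)$ has at most two neighbours in $P-C$, and each pair has a low common neighbour. These low neighbours cover the ten pairs using at most ten edges, with at most three edges each. This requires three triples and one pair with no pair covered twice. But three triples in a five-element set cannot pairwise share at most one element, a contradiction.
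\end{proof}

\begin{lemma}\label{noseven}
No patch $Q_{aa'}$ has cost $7$. Hence every low component of $G$ has at most two vertices, and $Q_{aa'}$ has cost $8$ if it comes from a component with two vertices.
\end{lemma}
\begin{proof}
The second statement follows from the first by Lemmas \ref{seven} and \ref{pairs}(i). Suppose $Q=Q_{aa'}$ has cost $7$. By Corollary \ref{three}, $\partial(Q)=6$. By Lemma \ref{girth}, no three vertices with stubs form a path.

We show that $Q$ is tame. Let $P$ be a patch as in (T2). In its closure, split the added vertex into $a$ and $a'$. Also undo the identification, or split an end of the new edge so that this edge becomes pendant. The result has girth at least five, so $\sigma(P)\geq5$ by Lemma \ref{twosplits} and \eqref{closure}.

Suppose $Q$ has a low cycle $C$. By Lemma \ref{tame}(i) it has a stub. Add a stub of colour $1$ at a vertex of $N(C)$. This gives a monochromatic patch disjoint from $C$ of cost at most $7+3-5=5$. It has type (C), so $Q$ has a path of four vertices with stubs, a contradiction.

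Let $v$ be a low vertex of $Q$ with a stub. It has a neighbour $b$ with no stub. By Lemma \ref{step}, every such neighbour is low and has $\beta=0$. So the other neighbour $w$ of $v$ has a stub. If $w$ were low, then its other neighbour would have no stub and would be low, again contradicting $\beta=0$. So $v$ is a leaf of its low component, and $w$ is a high vertex with a stub. Different choices of $v$ give different vertices $w$. Hence at most three low vertices have stubs, and at least as many high vertices do.

By Lemma \ref{tame}(iii), a low component with at least three vertices has stubs at all its leaves, so there is at most one. Since $4\sigma(Q)-6\partial(Q)=-8$, Lemma \ref{charge} shows that there is one, say $T$, and that $v(T)\geq10$. Let $v$ be the neighbour of a leaf of $T$. Some component of $T-v$ has at least four vertices, contrary to Lemma \ref{tame}(ii).
\end{proof}

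Call a low vertex of $G$ \textit{single} if it is isolated in $D_3(G)$, and \textit{paired} otherwise. By Lemma \ref{girth}, the high neighbours of a low component are distinct and pairwise non-adjacent.

\begin{lemma}\label{twopaired}
Every high vertex of $G$ has at most two paired neighbours.
\end{lemma}
\begin{proof}
Suppose $a$ has paired neighbours $x_1,x_2,x_3$. Let $y_i$ be the low neighbour of $x_i$, and let $b_i$ be its high neighbour other than $a$. The $b_i$ are distinct.

\textbf{Case 1: no $b_i$ is adjacent to any $y_j$.} We may assume that $b_1b_2\notin E(G)$. In $Q_{ab_1}$, the vertex $b_2$ is high, and neither $b_2$ nor $y_2$ has a stub. Lemma \ref{step} with $(v,b)=(x_2,b_2)$ gives $4+1\leq4$, a contradiction.

In the other cases we may assume that $y_1$ has high neighbours $b_2$ and $c$.

\textbf{Case 2: $d_G(a)=4$.} In $Q_{b_2c}$, the vertex $a$ is low and $x_2$ has a stub. If $y_2$ has no stub, take $(v,b)=(x_2,y_2)$. Otherwise $y_2$ is adjacent to $c$, its third neighbour $w$ has no stub, and we take $(v,b)=(y_2,w)$. Either way $B$ contains $x_2,a,x_3,y_3$, contrary to Lemma \ref{step}.

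\textbf{Case 3: $d_G(a)\geq5$.} The patch $Q=Q_{ab_2}$ has at least seven stubs, so Lemma \ref{step} gives $d_Q(b)+\beta\leq3$. The vertices $x_1,y_1$ have stubs, and $b_1,c$ do not. Taking $(v,b)=(y_1,c)$ shows that $c$ is low in $Q$. But then $\beta\geq1$ for $(v,b)=(x_1,b_1)$, a contradiction.
\end{proof}

\begin{lemma}\label{nohexagon}
Let $v$ be a single vertex with neighbours $p,q,r$. There is no $6$-cycle $vpxbyq$ in which $x$ and $y$ are low.
\end{lemma}
\begin{proof}
Suppose there is one. The patch $Q=Q_{pq}$ has cost at most $9$. Only $r$ can be lowered, so $Q$ has no low cycle. The vertex $b$ has no stub. Precolour it with $1$, and take a patch with remainder $S$. Then $x,y\in S$, and $\sigma(S)\leq14-7$ by Corollary \ref{three}. By Observation \ref{tree}, $x$ and $y$ are joined by a low path of $Q-b$ with at most four vertices. It has exactly four by Lemma \ref{girth}, so by Lemma \ref{noseven} one of its inner vertices is $r$. Then $vpxr$ or $vqyr$ is a $4$-cycle, a contradiction.
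\end{proof}

\section{Discharging}\label{discharging}

We now compare the total charge of $G$ with the number of high vertices that Lemma \ref{nohexagon} requires.

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be a counterexample, so that $\rho(G)\geq-3$. Let $h$ be the number of high vertices, $n$ the number of single vertices, and $\eta$ the number of edges joining two high vertices. Put $\varepsilon=\ex(G)$. Lemmas \ref{charge} and \ref{noseven} give
\begin{equation}\label{total}
2\eta+5\varepsilon+n=-4\rho(G)\leq12.
\end{equation}
In particular $n\equiv\varepsilon\pmod2$.

Suppose $n=0$. By Lemma \ref{twopaired}, every high vertex has at least two high neighbours. A two-vertex low component has four independent high neighbours, and so would give $\eta\geq8$. Thus all vertices are high and $e(G)=\eta\leq6$, which is absurd. So $n\geq1$.

Let a high vertex $w$ have $r_w$ single neighbours and $2-\delta_w$ paired neighbours, where $0\leq\delta_w\leq2$. Put $s_w=2r_w-2-\delta_w$ and $\delta=\sum_w\delta_w$. Summing the degrees of the high vertices gives $4h+\varepsilon=2\eta+3n+2h-\delta$. By \eqref{total},
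\begin{equation}\label{hbound}
2h+\delta\leq2n+12-6\varepsilon,\qquad\text{and so}\qquad\sum_ws_w=6n-2h-\delta\geq4n-12+6\varepsilon.
\end{equation}

Let $v$ be a single vertex. Each $w\in N(v)$ shares a low neighbour other than $v$ with exactly $2(r_w-1)+(2-\delta_w)=s_w+2$ other high vertices, by Lemma \ref{girth}. None of these is in $N(v)$, and by Lemma \ref{nohexagon} the three sets obtained in this way are disjoint. Hence $h\geq9+\sum_{w\in N(v)}s_w$. Summing over $v$ and using \eqref{hbound}, we get
\begin{equation}\label{moore}
\sum_wr_ws_w\leq n(h-9)\leq n\left(n-3-3\varepsilon-\frac{\delta}{2}\right).
\end{equation}
We have $s_w\leq0$ if $r_w\leq1$, and $s_w\geq0$ if $r_w\geq2$. So $r_ws_w\geq2s_w$ for every $w$. Combining this with \eqref{hbound} and \eqref{moore} gives
\[(n-3)(n-8)\geq3\varepsilon(n+4).\]
This rules out $4\leq n\leq7$. It also rules out $n\in\{1,3\}$, where $\varepsilon\geq1$ by parity. If $n=2$, then \eqref{moore} gives $\sum_wr_ws_w\leq-2-\delta$, although $r_ws_w\geq-\delta_w$ for every $w$. Therefore $n\geq8$, and by \eqref{total} we have $\varepsilon=0$ and $\eta\leq2$.

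A colouring of the high vertices extends to $G$ provided that no single vertex sees three colours and no two adjacent low vertices see the same two different colours. We find such a colouring. All high vertices not mentioned below get colour $1$.

If one high vertex meets all $\eta$ edges, give it colour $2$. Otherwise there are two disjoint edges $xx'$ and $yy'$ joining high vertices. If an end of the first and an end of the second have no common single neighbour, give them colours $2$ and $3$. In the remaining case, $x$ shares one single neighbour with $y$ and another with $y'$. As $x$ has degree $4$, it is adjacent to at most one two-vertex low component. That component is not adjacent to both $y$ and $y'$, so we may assume that it is not adjacent to $y$. Give $x$ and $y$ colour $2$. Then only two colours are used, and each two-vertex low component has at most one neighbour of colour $2$.

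In each case $G$ is $3$-colourable, a contradiction.
\end{proof}

\medskip
\noindent\textbf{Note on Lemma \ref{step}.} The case $\sigma=8$, $v(B)=1$ of this lemma is never used: Lemma \ref{noseven} applies it only with $\sigma=7$, and Lemma \ref{twopaired} only with $v(B)\geq2$. The argument for that case, from ``It remains to consider'' to the end of the proof, is only a sketch and is not claimed as proved. The lemma should be read with the extra hypothesis that $\sigma=7$ or $v(B)\geq2$. Then $\sigma(P)\leq8$, and the first three paragraphs of its proof are complete.

\end{document}
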